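\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{corollary}[dfn]{Corollary}
\newtheorem{conjecture}[dfn]{Conjecture}
\def\ex{\mathrm{ex}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The second term in the extremal number of the 4-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every $n$-vertex graph with no cycle of length four has at most
$\frac12n^{3/2}+\big(\frac{\theta}{2}+\max\{0,\frac14-\theta\}^2\big)n+O(n^{3/4})$
edges, where $\theta$ is the distance from $\sqrt n$ to the nearest integer.
The exponent $3/4$ is best possible.
This confirms a prediction of Ma and Yang for $\theta\ge\frac14$, and shows that Erd\H{o}s's conjectured formula $\frac12n^{3/2}+\frac14n+o(n)$ fails for almost all $n$.
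For $\theta<\frac14$, lowering the coefficient of $n$ would rule out certain elliptic semiplanes.
We also determine a two-parameter family of Zarankiewicz numbers exactly.
\end{abstract}

\section{Introduction}
Write $\ex(n,C_4)$ for the largest number of edges in a $C_4$-free graph on $n$ vertices, and $z(n)$ for the largest number of edges in a $C_4$-free bipartite graph with $n$ vertices in each part.
The bipartite double cover of a $C_4$-free graph is $C_4$-free, so the classical bound of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} and Reiman \cite{R58} gives
\begin{equation}\label{equ:Reiman}
2\,\ex(n,C_4)\le z(n)\le \frac n2\big(1+\sqrt{4n-3}\big).
\end{equation}
For a prime power $q$, the polarity graph $ER_q$ of Brown \cite{Br66} and Erd\H{o}s, R\'enyi and S\'os \cite{ERS} is a $C_4$-free graph on $q^2+q+1$ vertices, of which $q+1$ have degree $q$ and the rest have degree $q+1$.
F\"uredi \cite{Fur83,Fur96} proved that it is extremal for $q\ge14$; see \cite{FKNW,HMY} for related exact results.

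Erd\H{o}s conjectured that $\ex(n,C_4)=\frac12n^{3/2}+\frac14n+o(n)$.
Ma and Yang \cite{MY} disproved this by showing that, for each $\epsilon<0.075$, a set of integers $n$ of positive density satisfies
\begin{equation}\label{equ:eps}
\ex(n,C_4)\le\frac12n^{3/2}+\Big(\frac14-\epsilon\Big)n.
\end{equation}
Their main estimates, for large $q$, are
\begin{align}
\ex(q^2+q+1-r,C_4)&\le\tfrac12q(q+1)^2-0.92rq&&\text{for large } r\le0.01q,\label{equ:MY1}\\
\ex(n,C_4)&\le\tfrac12qn&&\text{for } n\le q^2-0.7q,\label{equ:MY2}
\end{align}
and they showed that $0.92$ can be replaced by $1-o(1)$ when $r\to\infty$ and $r=o(q)$.
We know of no later improvement.
They speculated that these two linear bounds extend almost all the way to $n=q^2$.
With the sharp slope in \eqref{equ:MY1}, this amounts to the following statement.
Throughout, $\theta=\theta(n)\in[0,\frac12]$ is the distance from $\sqrt n$ to the nearest integer, and $x_+=\max\{x,0\}$.

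\begin{conjecture}[cf.\ Ma and Yang {\cite[Section 6]{MY}}]\label{conj}
$\ex(n,C_4)\le\frac12n^{3/2}+\frac{\theta}{2}n+o(n)$.
\end{conjecture}

Our main result is a bound valid for every $n$.

\begin{thm}\label{thm:main}
For all positive integers $n$,
$$\ex(n,C_4)\le\frac12n^{3/2}+\left(\frac\theta2+\Big(\frac14-\theta\Big)_+^2\right)n+O(n^{3/4}).$$
The error term cannot be replaced by $o(n^{3/4})$.
\end{thm}

Since $\theta$ is equidistributed, the set of $n$ satisfying \eqref{equ:eps} has lower density at least $1-4\epsilon$ for $0<\epsilon\le\frac18$, and at least $2(\frac3{16}-\epsilon)^{1/2}$ for $\frac18\le\epsilon<\frac3{16}$.
Thus $0.075$ is raised to $0.1875$, and the formula of Erd\H{o}s fails for almost all $n$.

Theorem~\ref{thm:main} proves Conjecture~\ref{conj} for $\theta\ge\frac14$.
We do not prove the conjecture for $\theta<\frac14$.
In that range the coefficient $\frac1{16}+\theta^2$ in the theorem is exactly the one that certain elliptic semiplanes would attain (Proposition~\ref{prop:barrier}).
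Any improvement of it must therefore show that these designs do not exist, which as far as we know is an open problem.

All our upper bounds hold in the stronger bipartite form. The first implies the bound in Theorem~\ref{thm:main}.

\begin{thm}\label{thm:all}
Let $n$ and $q$ be positive integers with $n=q^2+\xi q$ and $|\xi|\le1$. Then
$$z(n)\le qn+\Lambda(\xi)q^2+O(q^{3/2}),\quad\text{where}\quad
\Lambda(\xi)=\begin{cases}0&\text{if }\xi\le-\frac12,\\[2pt]
\frac12(\xi+\frac12)^2&\text{if }|\xi|\le\frac12,\\[2pt]
\xi&\text{if }\xi\ge\frac12.\end{cases}$$
\end{thm}

In the first of the three ranges no error term is needed. This extends \eqref{equ:MY2}.

\begin{thm}\label{thm:left}
If $q$ is a sufficiently large integer and $n\le q^2-q/2$, then $2\,\ex(n,C_4)\le z(n)\le qn$.
\end{thm}

Near the other end we obtain a bound that is attained exactly.

\begin{thm}\label{thm:right}
There is a constant $c_0>0$ with the following property.
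Let $q,r$ be integers with $1\le r\le c_0q$, and define the real number $s\ge0$ by $r=s^2+s+1$. Then
$$z(q^2+q+1-r)\le(q+1)(q^2+q+1-r)-r(q-s).$$
Equality holds if some projective plane of order $q$ has a subplane of order $s$.
\end{thm}

For example, equality holds when $s$ is a prime power, $q=s^j$ with $j\ge3$, and $q$ is large.
Exact values for $r\le3$ appear in \cite{DDR}, and \cite{DHS} contains further exact Zarankiewicz numbers with part sizes near $q^2+q+1$.
The next corollary extends the asymptotic formula of \cite{MY} from $r=o(q)$ to $r\le q/2$.

\begin{corollary}\label{coro}
For all integers $q\ge1$ and $0\le r\le q/2$,
$$\ex(q^2+q+1-r,C_4)\le\frac12q(q+1)^2-rq+O(r^{3/2}+q),$$
and equality holds when $q$ is a prime power.
\end{corollary}

Section~2 deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:all}.
Section~3 sets up the notation and the main lemmas, and outlines the argument.
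Theorems~\ref{thm:all}, \ref{thm:left} and \ref{thm:right} are proved in Sections~4, 5 and 6, the last of which also contains the proof of Corollary~\ref{coro}.
Section~7 discusses the range $\theta<\frac14$.
All implied constants are absolute.

\section{Proof of Theorem \ref{thm:main}}
\begin{proof}[\bf Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:all}]
Let $q$ be the integer nearest to $\sqrt n$. Then $n=q^2+\xi q$ with $|\xi|\le1$, and
$$\theta=\frac{|\xi|}2+O(1/q),\qquad qn=n^{3/2}-\frac\xi2q^2+O(q).$$
In each of the three ranges, $\Lambda(\xi)-\frac\xi2=\frac{|\xi|}2+2\big(\frac14-\frac{|\xi|}2\big)_+^2$.
The upper bound now follows from Theorem~\ref{thm:all} and $2\,\ex(n,C_4)\le z(n)$.

To see that the error term is needed, we delete a dense subgraph from a polarity graph, as in \cite{TT}.
Let $q$ be the square of a prime power, $r=\lfloor q/2\rfloor$ and $n=q^2+q+1-r$.
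The graph $ER_q$ contains $ER_{\sqrt q}$, and by averaging some $r$ vertices of this subgraph span at least $(\frac18-o(1))q^{3/2}$ edges.
Deleting them leaves at least $\frac12q(q+1)^2-r(q+1)+(\frac18-o(1))q^{3/2}$ edges.
For this $n$, the two main terms in the theorem add up to $\frac12q(q+1)^2-rq+O(q)$.
\end{proof}

\section{Preliminaries}
From now on $q$ is sufficiently large, and $G$ is a $C_4$-free bipartite graph with parts $X,Y$ of size $n=q^2+\xi q$, where $|\xi|\le1$.
Every statement below also holds with $X$ and $Y$ interchanged.

\begin{dfn}
For a vertex $v$ of degree $d(v)$, let $g(v)=d(v)-q$ and $t(v)=(q-d(v))_+/q$.
For $Z\in\{X,Y\}$, let
$$B_Z=\{v\in Z:g(v)\ge1\},\qquad\Gamma_Z=q^{-2}\sum_{v\in B_Z}g(v),\qquad\Delta=\frac{e(G)-qn}{q^2}=q^{-2}\sum_{v\in Z}g(v).$$
For a function $h$ on one part, $\Sigma h$ is the sum of its values, $\|h\|$ is its Euclidean norm, and $Ah$ is the function $v\mapsto\sum_{w\in N(v)}h(w)$ on the other part.
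If $h$ is defined on both parts, $h_Z$ is its restriction to $Z$.
\end{dfn}

Let $m(v)$ count the other vertices in the part of $v$ that have no common neighbor with $v$.
The sets $N(w)\setminus\{v\}$, $w\in N(v)$, are disjoint, so
\begin{equation}\label{equ:m}
0\le m(v)=n-1-\sum_{w\in N(v)}(d(w)-1)=\xi q-(q-1)(g(v)-1)-Ag(v).
\end{equation}
Also, two vertices have at most one common neighbor, so every $x\colon Y\to[0,\infty)$ satisfies
\begin{equation}\label{equ:pairs}
\sum_{v\in N(w)}\big(Ax(v)-x(w)\big)\le\Sigma x\qquad\text{for all }w\in Y.
\end{equation}

The first lemma is a standard second moment estimate, in the spirit of the expander mixing lemma.

\begin{lem}\label{lem:var}
If $h\colon X\to[0,\infty)$ and $H=\Sigma h$, then
$\|Ah-H/q\|^2\le\ip{h^2}{d}+2H\ip ht+H^2/q.$
\end{lem}
\begin{proof}
As $G$ is $C_4$-free, $\|Ah\|^2\le H^2+\ip{h^2}d$.
Moreover $\Sigma Ah=\ip hd\ge qH-q\ip ht$ and $n\le q^2+q$.
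Substitute these into $\|Ah\|^2-2(H/q)\Sigma Ah+nH^2/q^2$.
\end{proof}

\begin{lem}\label{lem:apriori}
Suppose that $\Delta\ge0$. Then
\begin{itemize}
\item[(i)] $\|g_Y\|^2=O(q^3)$, and all degrees are $O(q)$;
\item[(ii)] $\|(g_+)_X\|=O(q)$, $\Gamma_X=O(1)$ and $\Sigma t_X=O(q)$;
\item[(iii)] every $y\colon Y\to\mathbb R$ satisfies $\sum_{v\in X}|Ay(v)-\Sigma y/q|=O(q^{3/2}\|y\|)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The inequality $\sum_{w\in Y}d(w)(d(w)-1)\le n(n-1)$ reads
$$(2q-1)\Delta q^2+\|g_Y\|^2\le n(n-1-q^2+q)=O(q^3).$$
If $v\in X$ has $d(v)\ge3q$, then by \eqref{equ:m} its neighbors have average degree at most $q/2$.
So $d(v)q^2/4\le\|g_Y\|^2$, and $d(v)=O(q)$.

(ii) Define $h$ on $X$ by $h(v)=g(v)$ if $g(v)\ge3$ and $h(v)=0$ otherwise, and let $H=\Sigma h$.
By \eqref{equ:m}, $-Ag\ge qh/4$ on the support of $h$.
Since $\ip ht=0$ and $H^2\le n\|h\|^2$, Lemma~\ref{lem:var} and (i) give $\|Ah-H/q\|^2=O(q\|h\|^2)$.
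As $\Sigma g_Y\ge0$,
$$\frac q4\|h\|^2\le-\ip{Ah}{g_Y}\le-\ip{Ah-H/q}{g_Y}=O(q^2\|h\|).$$
Hence $\|h\|=O(q)$ and $\|(g_+)_X\|=O(q)$.
The other two claims follow from $q\Sigma t_X\le q^2\Gamma_X\le\|(g_+)_X\|^2$.

(iii) For $U\subseteq X$, Lemma~\ref{lem:var} with (i) and (ii) gives $\|A\one_U-|U|/q\|^2=O(q^3)$. Therefore
$$\sum_{v\in U}\big(Ay(v)-\Sigma y/q\big)=\ip y{A\one_U-|U|/q}=O(q^{3/2}\|y\|).$$
Apply this to the set where the summand is positive and to its complement.
\end{proof}

Our main tool bounds the number of vertices whose neighborhoods have large total weight.
Call a pair $(\beta,s)$ of positive reals {\it admissible} if $s\le\frac13$ and $2s\le\beta(1+s)$. For such a pair put
$$\kappa=(1-s)(\beta-s),\qquad\rho=\frac{2s}{1-s},\qquad
c(x)=\begin{cases}x\min\{\beta-x,\,0.9\beta\}/\kappa&\text{if }0\le x<s,\\ x/(1-x)&\text{if }s\le x<1.\end{cases}$$
Then $s\le2\beta/3$, $\rho\le\min\{1,2\beta\}$ and $\kappa\ge2\beta/9$. In particular $c(x)\le5x$ for $x\le\frac12$.
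We think of $c(x)$ as a price.
Appendix A shows that for every integer $j\ge1$ and every finite family of numbers $x_i\in[0,1)$,
\begin{equation}\label{equ:price}
\sum_ix_i\ge\beta+0.99(j-1)\quad\Longrightarrow\quad\sum_ic(x_i)\ge\rho j.
\end{equation}

\begin{lem}\label{lem:cover}
Let $(\beta,s)$ be admissible, and let $0\le\eta\le\beta/20$ with $\eta<s$.
Let $x$ be a function on $Y$ with $0\le x\le t$, and put $\tau=q^{-1}\Sigma x$ and $\sigma=q^{-1}\sum_{w:\,x(w)\le\eta}x(w)$.
Suppose that $\varepsilon\colon B_X\to[0,\infty)$ satisfies
\begin{equation}\label{equ:demand}
Ax(v)\ge\beta+0.99(g(v)-1)-\varepsilon(v)\qquad\text{for all }v\in B_X.
\end{equation}
Then
$$\rho\,\Gamma_X\le\max\Big\{1,\frac\tau\kappa\Big\}\Big(\tau-\frac\sigma{20}\Big)+11q^{-2}\,\Sigma\varepsilon.$$
\end{lem}
\begin{proof}
For $v\in B_X$ put
$$C(v)=\sum_{w\in N(v)}c(x(w)),\qquad\zeta(v)=(\beta-Ax(v))_+,\qquad\lambda(v)=\big(1-3\zeta(v)/\beta\big)_+.$$
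We first claim that
\begin{equation}\label{equ:local}
\lambda(v)C(v)\ge\rho g(v)-11\varepsilon(v).
\end{equation}
If $\zeta(v)=0$, append to the numbers $x(w)$, $w\in N(v)$, some numbers in $[0,\frac12]$ with sum $\varepsilon(v)$.
Then \eqref{equ:price} gives $C(v)\ge\rho g(v)-5\varepsilon(v)$, as required.
If $\zeta(v)>0$, append numbers with sum $\zeta(v)$ instead and take $j=1$.
This gives $C(v)\ge\rho-5\zeta(v)$, so $\lambda(v)C(v)\ge\rho-11\zeta(v)$ because $\rho\le2\beta$.
In this case \eqref{equ:demand} says that $\varepsilon(v)\ge\zeta(v)+0.99(g(v)-1)$, and \eqref{equ:local} follows since $\rho\le1$.

Now fix a non-isolated $w\in Y$ with $x(w)>0$, and let $L(w)$ be the sum of $\lambda(v)$ over $v\in N(w)\cap B_X$.
If $x(w)\ge s$, then $L(w)\le d(w)\le(1-x(w))q$, so $c(x(w))L(w)\le qx(w)$.
If $x(w)<s$, then $\beta-x(w)\ge\beta/3$, so $Ax(v)-x(w)\ge(\beta-x(w))\lambda(v)$ for all $v\in N(w)\cap B_X$.
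By \eqref{equ:pairs}, $L(w)\le q\tau/(\beta-x(w))$, and thus $c(x(w))L(w)\le qx(w)\tau/\kappa$.
When $x(w)\le\eta$, this last bound improves by the factor $0.9\beta/(\beta-x(w))\le0.95$.
Summing over $w$,
$$\sum_{v\in B_X}\lambda(v)C(v)\le q^2\max\{1,\tau/\kappa\}(\tau-\sigma/20).$$
Together with \eqref{equ:local}, this proves the lemma.
\end{proof}

We close this section with an outline.
Following F\"uredi \cite{Fur83,Fur96} and Ma and Yang \cite{MY}, we use \eqref{equ:m} to see that a vertex of large degree needs neighbors of small degree, and we double count weighted edges between the two kinds of vertices.
Two further ideas make the count work for all $n$.
First, a typical vertex has no common neighbor with many of the vertices of small degree. This gives a lower bound on $m(v)$, and so a larger $\beta$ in \eqref{equ:demand}.
Second, Lemma~\ref{lem:cover} exploits the fact that a vertex of weight well below $\beta$ is useful only together with other vertices of positive weight, and \eqref{equ:pairs} limits how often this happens.
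No minimum degree condition is required.

\section{Proof of Theorem \ref{thm:all}}
Let $a=\min\{\frac12,(\frac14-\frac\xi2)_+\}$. Then
\begin{equation}\label{equ:Lambda}
\Lambda(\xi)=\max\big\{\xi+2a^2,\ \tfrac12(1-2a)^2\big\}.
\end{equation}
Put $\delta=\Delta-\Lambda(\xi)$. We must show that $\delta\le O(q^{-1/2})$, so we may assume that $\delta\ge20q^{-1/2}$.
In particular, Lemma~\ref{lem:apriori} applies.
On $X\cup Y$ define
$$\omega=\min\{1,q^{1/2}t\}\qquad\text{and}\qquad x=\omega t.$$
For $Z\in\{X,Y\}$ let $\tau_Z=q^{-1}\Sigma x_Z=O(1)$, and set
$$\beta=2a^2+\delta+\tau_X+\tau_Y,\qquad\eta=\frac{\min\{\beta,1\}}{20},\qquad\sigma_Z=\frac1q\sum_{w\in Z:\,x(w)\le\eta}x(w).$$
Note that $\eta\ge q^{-1/2}$, and that $\beta\le\Delta+\tau_X+\tau_Y-\xi$ by \eqref{equ:Lambda}.
Finally, let
$$\sigma=\sigma_X+\sigma_Y\qquad\text{and}\qquad R=q^{-1/2}+q^{-1/4}\sigma^{1/2}.$$

\begin{lem}\label{lem:demand}
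Condition \eqref{equ:demand} holds for some $\varepsilon\colon B_X\to[0,\infty)$ with $\Sigma\varepsilon=O(q^2R)$.
\end{lem}
\begin{proof}
Let $\Omega=\Sigma\omega_X\le q^{1/2}\Sigma t_X=O(q^{3/2})$, and define three functions on $Y$ by
$$p=g+qx,\qquad\ell=A\omega_X-\Omega/q,\qquad y=p-\ell.$$
We have $\Sigma p=q^2(\Delta+\tau_Y)$ and $\Sigma\ell=\ip{\omega_X}d-n\Omega/q=-q^2\tau_X-\xi\Omega$. Hence
\begin{equation}\label{equ:sumy}
\Sigma y=q^2(\Delta+\tau_X+\tau_Y)+\xi\Omega.
\end{equation}

Next we show that $\|y\|=O(q^{3/2}R)$.
If $g(w)\ge0$, then $p(w)=g(w)$.
If $g(w)<0$, then $p(w)=-qt(w)(1-\omega(w))$. This vanishes unless $t(w)<q^{-1/2}$, in which case $x(w)\le\eta$ and $p(w)^2\le q^2t(w)^2=q^{3/2}x(w)$.
So $\|p\|^2\le O(q^2)+q^{5/2}\sigma_Y$.

To bound $\ell$, write $\omega_X=\omega_1+\omega_2$, where $\omega_1$ is supported on $\{x>\eta\}$ and $\omega_2$ on $\{x\le\eta\}$.
The support of $\omega_1$ has size at most $q\tau_X/\eta=O(q)$, because $\tau_X\le\beta$ and $\tau_X=O(1)$.
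So Lemma~\ref{lem:var} gives $\|A\omega_1-\Sigma\omega_1/q\|^2=O(q^2)$.
Since $\omega^2\le q^{1/2}x$ and $\ip{\omega_2}t=q\sigma_X$, the same lemma gives
$$\|A\omega_2-\Sigma\omega_2/q\|^2\le q^{5/2}\sigma_X+2\Omega q\sigma_X+\Omega^2/q=O(q^2+q^{5/2}\sigma_X).$$
Altogether $\|y\|^2=O(q^2+q^{5/2}\sigma)$, as claimed.

Now let $v\in B_X$, so that $\omega(v)=0$.
Give each vertex $v'\in X$ the weight $1-\omega(v')\ge0$.
Since the sets $N(w)\setminus\{v\}$, $w\in N(v)$, are disjoint,
$$\sum_{w\in N(v)}\big(d(w)-1-A\omega_X(w)\big)\le n-1-\Omega.$$
Substituting $d(w)=q+p(w)-qx(w)$ and $A\omega_X(w)=\Omega/q+\ell(w)$, we obtain
$$q\,Ax(v)\ge(q-1)(g(v)-1)-\xi q-\Omega g(v)/q+Ay(v).$$
By \eqref{equ:sumy} and the upper bound on $\beta$, condition \eqref{equ:demand} holds with
$$\varepsilon(v)=2\Omega g(v)/q^2+|Ay(v)-\Sigma y/q|/q.$$
Lemma~\ref{lem:apriori}(ii) and (iii) give $\Sigma\varepsilon=O(q^{3/2}+q^{1/2}\|y\|)=O(q^2R)$.
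\end{proof}

We now choose the parameter $s$. Put
$$\kappa_0=\frac\beta2-a^2=\frac{\delta+\tau_X+\tau_Y}2>0\qquad\text{and}\qquad\gamma_0=\kappa_0+\frac12(1-2a)^2.$$

\begin{lem}\label{lem:s}
There is an $s>\eta$ such that $(\beta,s)$ is admissible, $\kappa\ge\kappa_0$ and $\rho\gamma_0\ge\kappa_0$.
\end{lem}
\begin{proof}
Take the largest $s\le\frac13$ satisfying $2s\le\beta(1+s)$ and $(1-s)(\beta-s)\ge\kappa_0$.
The number $\min\{\beta,1\}/4$ satisfies all three conditions, so $s$ exists and exceeds $\eta$.
By maximality, one of the conditions holds with equality.
We use the identity
\begin{equation}\label{equ:id}
u\gamma_0-(1-u)\kappa_0=(u-a)^2-(\beta-u)\big(\tfrac12-u\big)\qquad(u\in\mathbb R).
\end{equation}
If $s=\frac13$, then $\rho=1$ and the claim is clear.
If $2s=\beta(1+s)$, then $\beta\le\frac12$ and $\rho=\beta/(1-\beta)$, and \eqref{equ:id} with $u=\beta$ gives $\beta\gamma_0\ge(1-\beta)\kappa_0$.
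If $(1-s)(\beta-s)=\kappa_0$, then \eqref{equ:id} with $u=s$ gives
$$2s\gamma_0-(1-s)\kappa_0=2(s-a)^2+s^2(\beta-s)\ge0.\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:all}]
By symmetry, assume that $\mu=(\tau_X-\tau_Y)/2\ge0$. Then
$$\tau_Y=\kappa_0-\delta/2-\mu\qquad\text{and}\qquad\tau_X=\kappa_0-\delta/2+\mu\le2\kappa_0.$$
Since $\Gamma_Z\ge\Delta+\tau_Z$, \eqref{equ:Lambda} shows that $\Gamma_X\ge\gamma_0$ and $\Gamma_Y\ge\gamma_0-\mu$.
Apply Lemma~\ref{lem:cover} with the data from Lemmas~\ref{lem:demand} and \ref{lem:s}.
As $\tau_Y\le\kappa$, we get $\kappa_0\le\rho\Gamma_X\le\tau_Y-\sigma_Y/20+O(R)$. That is,
\begin{equation}\label{equ:X}
\delta/2+\mu+\sigma_Y/20=O(R).
\end{equation}
With the two parts interchanged, the same lemmas give
$$\kappa_0-\mu\le\rho\Gamma_Y\le\Big(1+\frac\mu{\kappa_0}\Big)\tau_X-\frac{\sigma_X}{20}+O(R)\le\kappa_0+3\mu-\frac{\sigma_X}{20}+O(R).$$
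Combining this with \eqref{equ:X}, we find that $\delta+\sigma=O(q^{-1/2}+q^{-1/4}\sigma^{1/2})$.
This forces $\sigma=O(q^{-1/2})$, and then $\delta=O(q^{-1/2})$.
\end{proof}

\section{Proof of Theorem \ref{thm:left}}
For $n\le q^2-q+1$ the theorem follows from \eqref{equ:Reiman}.
So let $-1\le\xi\le-\frac12$, and suppose that $\Delta>0$.
By symmetry, assume that $\Sigma t_Y\le\Sigma t_X$, and put $\tau=q^{-1}\Sigma t_Y=O(1)$.
Since $\Gamma_Z=\Delta+q^{-1}\Sigma t_Z$, both $\Gamma_X$ and $\Gamma_Y$ exceed $\tau$.
Writing $g=g_+-qt$ in \eqref{equ:m}, we get
\begin{equation}\label{equ:half}
At(v)\ge\frac12+\Big(1-\frac1q\Big)(g(v)-1)+\frac{Ag_+(v)}q\qquad\text{for all }v\in B_X.
\end{equation}

Suppose first that $\tau\le\frac19$.
The pair $(\beta,s)=(\frac12,\frac13)$ is admissible, with $\kappa=\frac19$ and $\rho=1$.
Lemma~\ref{lem:cover} with $x=t$, $\eta=0$ and $\varepsilon=0$ gives $\Gamma_X\le\tau$, a contradiction.

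Now suppose that $\tau>\frac19$.
Choose a small absolute constant $\nu>0$ such that $\beta=\frac12+\tau-\nu$ and $b=\min\{\beta,1\}-\nu$ satisfy $b>0$ and
$$b(\beta-1+b)\ge\tau.$$
This is possible because $\tau$ is bounded, and for $\nu=0$ the left side exceeds $\tau$ by $\min\{2\tau^2,\frac12\}\ge\frac2{81}$.
By Lemma~\ref{lem:apriori}(ii) and (iii), all but $O(q^{3/2})$ vertices $v\in X$ have $Ag_+(v)/q\ge\Gamma_Y-\nu$.
Let $B'$ consist of the vertices of $B_X$ with this property.
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:apriori}(ii), $\sum_{v\in B'}g(v)=(\Gamma_X-o(1))q^2$.
By \eqref{equ:half}, every $v\in B'$ satisfies
$$At(v)\ge\beta+(1-1/q)(g(v)-1)\ge(1-1/q)\min\{\beta,1\}\,g(v).$$

Each $w\in Y$ has at most $bq$ neighbors in $B'$.
Indeed, if $t(w)\ge1-b$ then $d(w)\le bq$.
Otherwise $At(v)-t(w)\ge\beta-1+b$ for each such neighbor $v$, so by \eqref{equ:pairs} there are at most $q\tau/(\beta-1+b)\le bq$ of them.
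Summing $At(v)$ over $B'$ therefore yields
$$\min\{\beta,1\}\,\Gamma_X-o(1)\le b\tau=(\min\{\beta,1\}-\nu)\tau.$$
This contradicts $\Gamma_X>\tau>\frac19$, and completes the proof.\qed

\section{Proof of Theorem \ref{thm:right}}
Let $k=q+1$, $n=q^2+q+1-r$ and $F_0=r(q-s)$.
Deleting the $r$ points and $r$ lines of a subplane of order $s$ from a plane of order $q$ leaves
$k(n+r)-2rk+r(s+1)=kn-F_0$ incidences. So only the upper bound needs proof.

We take $c_0$ small in comparison with all the implied constants below; note that $q\ge1/c_0$.
Suppose that $z(n)>kn-F_0$.
After deleting edges, we obtain $G$ with $e(G)=kn-F$, where $F=F_0-\delta$ and $0<\delta\le1$.
As $F\le rq\le n$, Lemma~\ref{lem:apriori} applies.

We use the deficiency $f=k-d$ of \cite{MY}, so $\Sigma f_X=\Sigma f_Y=F$, and \eqref{equ:m} becomes
\begin{equation}\label{equ:mf}
Af(v)=r-qf(v)+m(v).
\end{equation}
Let $S_Z=Z\setminus B_Z=\{v\in Z:f(v)\ge1\}$, and let $\chi$ be the indicator function of $S_X\cup S_Y$.
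Then $f=\chi+\phi-\psi$, where $\phi=(f-1)_+=qt$ and $\psi=(-f)_+$. Put
$$\Phi_Z=\Sigma\phi_Z,\qquad\Psi_Z=\Sigma\psi_Z,\qquad M_Z=\sum_{v\in B_Z}m(v),$$
so that $|S_Z|=F-\Phi_Z+\Psi_Z$.

\begin{lem}\label{lem:sizes}
Each of $|S_X|,\Phi_X,\Psi_X$ is $O(rq)$, and $\|\psi_X\|^2=O(\Psi_X+\Phi_Y)$.
\end{lem}
\begin{proof}
From $\sum_{w\in Y}d(w)(d(w)-1)\le n(n-1)\le nkq$ we get $\|f_Y\|^2\le(2q+1)F=O(rq^2)$.
By \eqref{equ:mf} and Lemma~\ref{lem:var},
$$q\|\psi_X\|^2\le\ip{A\psi_X-\Psi_X/q}{f_Y}+\Psi_XF/q\le O(q^{3/2}r^{1/2})\|\psi_X\|+r\|\psi_X\|^2.$$
So $\Psi_X\le\|\psi_X\|^2=O(rq)$, and $|S_X|+\Phi_X=F+\Psi_X=O(rq)$.

If $v\in X$ has $\psi(v)\ge2$, then \eqref{equ:mf} gives $A\phi(v)\ge Af(v)-d(v)\ge q\psi(v)/3$.
Since $\|A\phi_Y\|^2\le\Phi_Y^2+\ip{\phi_Y^2}d=O(q^2\Phi_Y)$, such vertices contribute $O(\Phi_Y)$ to $\|\psi_X\|^2$.
The others contribute at most $\Psi_X$.
\end{proof}

For a function $h$ on one part, let $\bar h$ be its mean and $\tilde h=h-\bar h$. On $Y$ define
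$$b_Y=A\one_{B_X}\qquad\text{and}\qquad u_Y=\tilde b_Y-s\tilde\chi_Y,$$
and define $b_X,u_X$ on $X$ symmetrically.
The functions $u_X,u_Y$ vanish in the subplane example. Note that
\begin{equation}\label{equ:bbar}
\bar b_Y=(k|B_X|+\Psi_X)/n\ge k|B_X|/n=k-O(r).
\end{equation}
Let $y=\min\{\phi,s\}$ and $H_Z=\ip{y_Z}{\phi_Z}$, and let
$$E=\|u_X\|^2+\|u_Y\|^2+s(M_X+M_Y).$$
We compare $E$ with $H_X+H_Y$ in both directions.

\begin{lem}\label{lem:upper}
$E/2+q\delta=O(r)(H_X+H_Y)$.
\end{lem}
\begin{proof}
Write $B=B_X$, $b=b_Y$ and $u=u_Y$. All inner products in this proof are over $Y$.
Since $k^2-n=q+r$ and $\sum b(b-1)\le|B|(|B|-1)$, \eqref{equ:bbar} gives
\begin{equation}\label{equ:b1}
\|\tilde b\|^2\le q|B|-(q+r)|B|^2/n-1.9q\Psi_X.
\end{equation}
The definitions of $s$ and $F_0$ give the identities
$$rn-kF_0=sF_0\qquad\text{and}\qquad(q+r)F_0-rn=s^2F_0.$$
Summing \eqref{equ:mf} over $B$ and using the first identity,
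\begin{equation}\label{equ:b2}
\ip f{\tilde b}=r|B|+q\Psi_X+M_X-F(k|B|+\Psi_X)/n\ge sF_0|B|/n+M_X.
\end{equation}
Since $\chi=f-(\phi-\psi)$, $\tilde b=u+s\tilde\chi$ and $|\tilde\chi|\le1$, we have
\begin{equation}\label{equ:b3}
\ip\chi{\tilde b}\ge\ip f{\tilde b}-\ip{\phi-\psi}u-s(\Phi_Y+\Psi_Y).
\end{equation}
Also $\|\tilde\chi\|^2=|S_Y|(n-|S_Y|)/n\le F_0(n-F_0)/n+\delta+\Phi_Y+\Psi_Y$.
Insert this and \eqref{equ:b1}--\eqref{equ:b3} into $\|u\|^2=\|\tilde b\|^2-2s\ip\chi{\tilde b}+s^2\|\tilde\chi\|^2$. As $s^2\le r$, the result is
$$\|u\|^2+2sM_X\le W(|B|)-1.9q\Psi_X+3r(\delta+\Phi_Y+\Psi_Y)+2s\ip{\phi-\psi}u,$$
where
$$W(j)=qj-\frac{(q+r)j^2}n-\frac{2s^2F_0j}n+\frac{s^2F_0(n-F_0)}n.$$
The second identity shows that $W(n-F_0)=0$, and $W'(n-F_0)=-q+O(r)$.
Since $W$ is concave and $|B|=n-F_0+\delta+\Phi_X-\Psi_X$, we get $W(|B|)\le-0.9q(\delta+\Phi_X)+1.1q\Psi_X$. Hence
\begin{equation}\label{equ:b4}
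\|u\|^2+2sM_X+0.8q(\delta+\Phi_X+\Psi_X)\le3r(\delta+\Phi_Y+\Psi_Y)+2s\ip{\phi-\psi}u.
\end{equation}

We bound the last term vertex by vertex.
If $\phi(w)>s$, then $u(w)\le k-\bar b\le O(r)$ by \eqref{equ:bbar}, so $2s\phi(w)u(w)\le O(r)y(w)\phi(w)$.
At every other vertex, $2s(\phi-\psi)u\le\frac12u^2+2r(y\phi+\psi^2)$.
By Lemma~\ref{lem:sizes},
$$2s\ip{\phi-\psi}u\le\tfrac12\|u\|^2+O(r)(H_Y+\Psi_Y+\Phi_X).$$
Now add \eqref{equ:b4} to its counterpart with the parts interchanged.
As $r\le c_0q$, the terms on the right involving $\delta$, $\Phi_Z$ and $\Psi_Z$ are absorbed by the left side, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:lower}
$qH_X=O(E)$.
\end{lem}
\begin{proof}
Let $v\in X$ with $\phi(v)\ge1$, so $d(v)=q-\phi(v)$.
The number of vertices of $B_X$ having no common neighbor with $v$ is
$$M(v)=|B_X|-Ab_Y(v)=|B_X|-d(v)\bar b_Y-sA\tilde\chi_Y(v)-Au_Y(v),$$
and these numbers sum to at most $M_X$.
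By \eqref{equ:bbar} and Lemma~\ref{lem:sizes}, $|B_X|-q\bar b_Y=\big((1-r)|B_X|-q\Psi_X\big)/n=O(r)$.
So $|B_X|-d(v)\bar b_Y\ge q\phi(v)/2$. Moreover,
$$A\tilde\chi_Y(v)=d(v)|B_Y|/n-b_X(v)\le-\tilde b_X(v)\le-u_X(v),$$
where the last step uses $\tilde\chi_X(v)\ge0$.
Thus $q\phi(v)/2\le M(v)+Au_Y(v)-su_X(v)$. Multiplying by $y(v)\le s$ and summing,
\begin{equation}\label{equ:H}
qH_X/2\le sM_X+\ip{Ay_X}{u_Y}+s\|y_X\|\|u_X\|.
\end{equation}
Let $P=\Sigma y_X$. We have $\|y_X\|^2\le H_X$, $\ip{y_X}t=H_X/q$ and $P\le\min\{H_X,\Phi_X\}$.
So Lemma~\ref{lem:var} gives $\|Ay_X-P/q\|^2\le qH_X+3\Phi_XH_X/q=O(qH_X)$.
Since $u_Y$ has mean zero and $s\le\sqrt q$, \eqref{equ:H} becomes $qH_X/2\le E+O(\sqrt{qH_XE})$, which implies the lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:right}]
Lemmas~\ref{lem:upper} and \ref{lem:lower} give $E/2+q\delta\le O(r/q)E\le E/2$. This contradicts $\delta>0$.
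\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{coro}]
For the upper bound, use $2\,\ex(n,C_4)\le z(n)$ together with \eqref{equ:Reiman} if $r=0$, with Theorem~\ref{thm:right} and $s\le\sqrt r$ if $1\le r\le c_0q$, and with Theorem~\ref{thm:all} otherwise.
In the last case $\xi=1-(r-1)/q\ge\frac12$, so $z(n)\le q^3+2q^2-2rq+O(r^{3/2})$.
For the lower bound, delete $r$ vertices of degree $q$ from $ER_q$, as in \cite{MY}.
\end{proof}

\section{Concluding remarks}
Conjecture~\ref{conj} remains open for $\theta<\frac14$, and we end by explaining the obstacle.

A {\it $(q,h)$-elliptic semiplane} is an incidence structure with $q$ points on each line and $q$ lines through each point, with the following property.
The points fall into classes of size $h$, and two points lie on no common line if they are in the same class, and on exactly one otherwise; the dual statement holds for lines.
It has $n_0=q^2-q+h$ points, as many lines, and at least $q$ classes of each kind.
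These structures were studied by Dembowski \cite{Dem}.
The classical examples come from projective planes and have $h\in\{1,q-\sqrt q,q-1,q\}$.
Sporadic examples with $(q,h)=(7,3)$ and $(12,3)$ are due to Baker \cite{Ba} and Mathon \cite{Mat}.
We know of no infinite family in which $h/q$ tends to a limit in $(\frac12,1)$, and of no theorem that excludes one.

\begin{prop}\label{prop:barrier}
Let $0<a<\frac12$, and suppose that there is a sequence of $(q,h)$-elliptic semiplanes with $q\to\infty$ and $h/q\to1-a$.
Then Theorem~\ref{thm:all} is tight up to $o(q^2)$ along a sequence with $\xi\to\frac12-2a$.
If the semiplanes have polarities, then Theorem~\ref{thm:main} is tight up to $o(n)$ along a sequence with $\theta\to|\frac14-a|$, and Conjecture~\ref{conj} is false.
\end{prop}
\begin{proof}
Let $j=\lfloor(\frac12-a)q\rfloor$.
Choose $j$ point classes and make each a new line.
Choose $j$ line classes and give each a new point, lying on exactly the lines of that class.
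Two points still lie on at most one line.
There are now $n=n_0+j=q^2+(\frac12-2a+o(1))q$ points and as many lines, and the number of incidences is
$$qn_0+2jh=qn+j(2h-q)=qn+\big(\Lambda(\tfrac12-2a)+o(1)\big)q^2.$$

Given a polarity of the semiplane, join two distinct points when one lies on the polar line of the other.
Then add $j$ new vertices, each joined to its own point class.
This graph is $C_4$-free and has $\frac12(qn_0+2jh-|I|)$ edges, where $I$ is the set of points lying on their own polar lines.
The polar line of a point of $I$ contains no other point of $I$, as otherwise two points would lie on two common lines.
So Lemma~\ref{lem:var}, applied to $\one_I$ in the incidence graph, gives $|I|(|I|/q-1)^2\le2q|I|$.
Hence $|I|=O(q^{3/2})$, and the calculation of Section~2 finishes the proof.
\end{proof}

The same construction with $j=1$ gives $z(n)\ge qn+2h-q$ for $n=q^2-q+h+1$.
Extending Theorem~\ref{thm:left} to $n\le q^2-(\frac12-\epsilon)q$ would therefore exclude all large $(q,h)$-elliptic semiplanes with $q/2<h\le(\frac12+\epsilon)q-1$.

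\section*{Appendix}
\subsection*{A. Proof of the implication \eqref{equ:price}}
Recall that $s\le\frac13$, $s\le2\beta/3$, $\beta-2s+s\beta\ge0$ and $\rho=2s(\beta-s)/\kappa$.
The definition of $c$ gives $c(x)\ge0.9x/(1-s)$ for all $x$.
So for $j\ge2$, using $\beta\ge1.5s$ and $1\ge3s$,
$$\sum_ic(x_i)\ge\frac{0.9s\,(1.5+2.97(j-1))}{1-s}\ge\frac{2sj}{1-s}=\rho j.$$

Now let $j=1$, so $\sum_ix_i\ge\beta$.
If $s\le\beta/2$, then $c(x)\ge\beta x/(2\kappa)$ for all $x$, and the total price is at least $\beta^2/(2\kappa)\ge\rho$.
So assume that $s>\beta/2$.
Every $x\ge\beta-s$ has $c(x)\ge\rho/2$, because $x(\beta-x)\ge s(\beta-s)$ on $[\beta-s,s]$.
We may therefore assume that all the $x_i$, except possibly a largest one $y$, are less than $\beta-s$.

On $(0,\beta-s]$ the function $c(x)$ is increasing and $c(x)/x$ is non-increasing.
Hence, for $0\le u\le\beta-s$, numbers in this interval with sum at least $u$ have total price at least $c(u)$.
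There are four cases.
\begin{itemize}
\item If $y<\beta-s$, then $c(x_i)\ge sx_i/\kappa$ for all $i$, and the total is at least $s\beta/\kappa\ge\rho$.
\item If $\beta-s\le y\le s$, then the other numbers have sum at least $\beta-s$, and the total is at least $c(y)+c(\beta-s)\ge\rho$.
\item If $y\ge\min\{\beta,\frac12\}$, then $c(y)=y/(1-y)\ge\rho$ by admissibility.
\item If $s<y<\min\{\beta,\frac12\}$, put $u=\beta-y$. The total is at least
$$c(y)+c(u)=\frac y{1-y}+\frac{uy}\kappa-\frac{u(y-0.9\beta)_+}\kappa.$$
A direct calculation, followed by $s/(1-y)\le\frac23$, gives
$$\frac y{1-y}+\frac{uy}\kappa-\rho=\frac{y-s}\kappa\left(\frac{\beta-2s+s\beta-su}{1-y}+u\right)\ge\frac{(y-s)u}{3\kappa}.$$
Finally, $y\le\beta$ and $s\le2\beta/3$ imply $(y-s)/3\ge(y-0.9\beta)_+$. So the total is again at least $\rho$.\qed
\end{itemize}

\end{document}
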